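\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand\R{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\cP{\mathcal P}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\dv{\operatorname{div}}
\newcommand\re{\operatorname{Re}}
\newcommand\ran{\operatorname{ran}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\title{Long-time stability and small-viscosity limits of
oscillating boundary layers of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

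\begin{abstract}
We develop a stability theory for noncharacteristic boundary layers of
parabolic systems of conservation laws that are periodic in time and
along the wall, in any dimension and at any amplitude. Linearized stability is
equivalent to a Floquet form of the uniform Evans condition. In several dimensions
this condition implies nonlinear stability in $L^2\cap L^\infty$, with no hypothesis
on characteristic multiplicities. When the residual boundary condition is
strictly dissipative, we obtain the same conclusion in one dimension, and we
justify the small-viscosity limit in all dimensions. For one-dimensional
systems with scalar viscosity, dissipativity follows from the Evans condition.
The one-dimensional results include layers that oscillate spontaneously after
the steady layer has lost stability. An example shows that the limit then obeys a
boundary condition different from the classical one.
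\end{abstract}

\section{Introduction}

Flow through a permeable wall forms a thin viscous layer, and this layer selects the
boundary condition seen by the inviscid flow outside it. In the existing theory
the layer is a steady function of the distance to the wall. Small layers were
treated in \cite{GS,GG}. For large layers an Evans function condition takes the
place of smallness. It yields the small-viscosity limit \cite{GR,MZ1,GMWZ},
and it yields long-time stability, as shown by Yarahmadian and Zumbrun \cite{YZ}
for one-dimensional parabolic systems and by Nguyen and Zumbrun \cite{NZ1,NZ2} for
physical viscosity and several dimensions.

Two natural situations lie outside this theory. First, suction may be applied
through slots, or in pulses, on the scale of the layer itself. Second, a large
steady layer may violate the Evans condition \cite{SZ}. If it does so through a pair of
complex eigenvalues, one expects an oscillating layer to replace it. In both
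situations one wants to know whether the layer persists, whether the viscous solutions
converge, and which boundary condition their limit satisfies.
We answer these questions for periodic layers. There is no profile ODE for
such layers, and we use neither pointwise Green function bounds nor Kreiss
symmetrizers. The proofs combine an energy estimate with a compactness argument.

\subsection{Equations and assumptions}

Let $x=(y,z)\in\R^{d-1}\times\R_+$, $d\ge1$, and consider
\begin{equation}\label{eq}
u_t+\dv f(u)=B\Delta u,\qquad u|_{z=0}=g,
\end{equation}
where $u\in\R^n$ and $\dv f=\sum_{j=1}^d\partial_jf_j$, with $\partial_d=\partial_z$.
Let $\T=(\R/2\pi\mathbb Z)\times(\R^{d-1}/\Lambda)$ for a lattice $\Lambda$.
A {\it layer} is a solution $\bar u(\omega t,y,z)$ of \eqref{eq}, with $\omega>0$ and
$\bar u(\theta,y,z)$ smooth on $\T\times[0,\infty)$, such that
\begin{equation}\label{decay}
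|\partial^\alpha(\bar u-u_+)|\le C_\alpha e^{-\kappa_0z}\quad\text{for all }\alpha,
\end{equation}
for some constant {\it end state} $u_+$ and some $\kappa_0>0$.
Steady planar layers are included. A layer is {\it self-sustained} if
$d=1$, $g$ is constant, and $\bar u_\theta\not\equiv0$. In a {\it smooth family} of layers
we require \eqref{decay} also for derivatives in the parameters.

Put $A_j=df_j(\bar u)$ and $A_j^+=df_j(u_+)$. We assume throughout:
\medskip

(H0) $f\in C^\infty$, and $B$ is a constant matrix.

(H1) There is $S=S^T>0$ with all $SA_j^+$ symmetric and $\re(SB)>0$.

(H2) $A_d^+$ is invertible.
\medskip

\noindent
Here $\re M=(M+M^*)/2$. We write $\Pi$ for the spectral projection of $A_d^+$ onto its
negative eigenvalues (the incoming modes), $n_-$ for its rank, and $\|\cdot\|$ for $L^2$ norms.

\subsection{Linearized stability and the Evans condition}

The linearized operator is
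$$
Pv=v_t+\dv(Av)-B\Delta v,\qquad v|_{z=0}=0.
$$
Let $\cN$ be the space of complex periodic solutions $\phi(\omega t,y,z)$ of $P\phi=0$,
$\phi|_{z=0}=0$, with $\nabla\phi\in L^2(\T\times\R_+)$. Each tends to a constant
$c(\phi)$ as $z\to\infty$ (Lemma \ref{finite}).

Define the {\it outgoing cone} $\cO\subset\CC^n$ as the set of constants that
are locally uniform limits of solutions $W_m\in H^2(\R_+)$ of
\begin{equation}\label{ode}
\Big(\lambda_m+i\sum_{j<d}\eta_{m,j}A_j^++A_d^+\partial_z-B(\partial_z^2-|\eta_m|^2)\Big)W_m=0,
\end{equation}
where $\re\lambda_m>0$, $\eta_m\in\R^{d-1}$ and $(\lambda_m,\eta_m)\to0$. Note that $0\in\cO$.
Our stability conditions are the following.
\medskip

(D1) If $\re\lambda\ge0$, $\eta\in\R^{d-1}$, and $e^{\lambda t+i\eta\cdot y}$ does not have
the periods of the layer, then $Pv=0$ has no nonzero solution
$v=e^{\lambda t+i\eta\cdot y}\phi(\omega t,y,z)$ with $\phi,\nabla\phi\in L^2(\T\times\R_+)$ and
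$\phi|_{z=0}=0$.

(D2) $c(\phi)\notin\cO$ for every nonzero $\phi\in\cN$.
\medskip

\noindent
Together they are the Floquet form of the uniform Evans condition. For steady
planar layers with characteristics of constant multiplicity, (D2) corresponds to transversality
together with the uniform Lopatinski condition; see \cite{MZ2}.

\begin{theo}\label{linear}
Conditions {\rm(D1)--(D2)} hold if and only if there is $C$ such that all solutions of
$Pv=\dv F$, $v|_{z=0}=0$, $v|_{t=0}=v_0$, satisfy
\begin{equation}\label{linest}
\sup_{t\ge0}\|v\|^2+\int_0^\infty\|\nabla v\|^2dt\le C\Big(\|v_0\|^2+\int_0^\infty\|F\|^2dt\Big).
\end{equation}
\end{theo}

We also use a stronger and a weaker form of (D2).
\medskip

(D3) $\langle SA_d^+c(\phi),c(\phi)\rangle<0$ for every nonzero $\phi\in\cN$.

(D2$'$) $\Pi c(\phi)\ne0$ for every nonzero $\phi\in\cN$.
\medskip

\noindent
Condition (D3) says that the layer absorbs the energy of long waves. {\it If $d=1$, $B$ is scalar, and
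$A_1^+$ has distinct eigenvalues, then the three conditions are equivalent}, for a suitable
choice of $S$ (Lemma \ref{compare}).

For a self-sustained layer, $\bar u_\theta$ is a periodic solution with limit zero, so these conditions
must be modified. Phase and frequency are then free.

\begin{defi}\label{convention}
For a self-sustained layer, except in Theorem \ref{linear}, the words ``every nonzero $\phi\in\cN$'' in
{\rm(D2), (D2$'$), (D3)} mean: every periodic $\phi\notin\CC\bar u_\theta$ with $P\phi\in\CC\bar u_\theta$,
$\phi|_{z=0}=0$ and $\phi_z\in L^2$.
\end{defi}

\subsection{Nonlinear stability}

\begin{theo}\label{nonlinear}
Assume either that $d\ge2$ and {\rm(D1), (D2)} hold, or that $d=1$, $A_1^+$ has distinct
eigenvalues, and {\rm(D1), (D3)} hold. If $E_0=\|u_0-\bar u(0,\cdot)\|_{L^2\cap L^\infty}$ is
sufficiently small, then the solution of \eqref{eq} with initial data $u_0$ and the boundary data of $\bar u$ is
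global. It has the form $u=\bar u(\theta(t),\cdot)+v$, where
$$
\sup_{t\ge0}\|v\|^2_{L^2\cap L^\infty}+\int_0^\infty\big(\|\nabla v\|^2+|\theta'-\omega|^2\big)dt\le CE_0^2,
\qquad \lim_{t\to\infty}\|v(t)\|_{L^\infty}=0 .
$$
If the layer is not self-sustained, then $\theta(t)=\omega t$.
\end{theo}

\subsection{The small-viscosity limit}

In the macroscopic variables $(\tau,\xi)=\eps(t,x)$, $\xi=(\xi',\xi_d)$, the system reads
\begin{equation}\label{eps}
u^\eps_\tau+\dv f(u^\eps)=\eps B\Delta u^\eps .
\end{equation}
Let $U$ be a smooth solution of $U_\tau+\dv f(U)=0$ for $-1\le\tau\le T$, $\xi_d\ge0$.
Let $\Sigma(\tau,\xi)>0$ be a smooth symmetric matrix with all $\Sigma\,df_j(U)$ symmetric and $\re(\Sigma B)>0$.
Both $U$ and $\Sigma$ are assumed constant outside a bounded set. The boundary condition on $U$ is:
\medskip

(R) There is a smooth family of layers $\bar u_p$, indexed by $p=(\tau,\xi')$ and independent of $p$ for large
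$|\xi'|$, such that $\bar u_p$ has end state $U(p,0)$ and satisfies (D1) and (D3) with $S=\Sigma(p,0)$.
\medskip

\noindent
By Proposition \ref{cell}, for given Dirichlet data the end states of nearby layers form a manifold of dimension $n_-$.
Thus (R) is locally a standard, strictly dissipative boundary condition for $U$. Put $V(p,\theta,y,z)=\bar u_p-U(p,0)$.

\begin{theo}\label{limit}
Assume {\rm(R)}, and let $\eps$ be sufficiently small.

{\rm(i)} Suppose that the $\bar u_p$ have common periods and are not self-sustained. Impose on \eqref{eps} the
oscillating boundary data $\bar u_p(\omega\tau/\eps,\xi'/\eps,0)$. Then there is a solution $u^\eps$ on $[0,T]$ with
$$
\sup\big|u^\eps-U-V(p,\omega\tau/\eps,\xi/\eps)\big|\le C\eps .
$$

{\rm(ii)} Suppose that $d=1$ and that the $\bar u_\tau$ are self-sustained, with frequencies $\omega(\tau)$ and boundary values
$g(\tau)$. Then the solution of \eqref{eps} with boundary data $g$ and initial data $U(0,\xi)+V(0,0,\xi/\eps)$
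exists on $[0,T]$. For some phase $\theta^\eps(\tau)$,
$$
\sup\big|u^\eps-U-V(\tau,\theta^\eps(\tau),\xi/\eps)\big|\le C\eps^{1/2},\qquad
\|\eps\,\partial_\tau\theta^\eps-\omega\|_{L^2(0,T)}\le C\eps .
$$
\end{theo}

In case (ii) the Dirichlet data do not oscillate, so the classical theory would require the trace of $U$ to
be the end state of a {\it steady} layer. This can be false.

\begin{theo}\label{example}
There are a $4\times4$ system \eqref{eq} with $d=1$, $B=I$, and a constant $g$, with the following properties.
The system has a steady layer with a pair of unstable eigenvalues. It also has a self-sustained layer for
which $A_1^+$ has distinct eigenvalues and {\rm(D1), (D3)} hold. The end state of the latter is not the end state of any steady layer with
boundary value $g$.
\end{theo}

\subsection{Discussion and open problems}

To our knowledge these are the first stability and convergence theorems for large layers that
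oscillate in time or along the wall. For steady planar layers of the parabolic systems considered here,
Theorem \ref{nonlinear} needs neither the algebraic localization of \cite{YZ} nor the $L^1$ and
multiplicity hypotheses of \cite{NZ2}. In dimension one it asks for (D3) in exchange, which is no
restriction when $B$ is scalar.

The closest time-periodic results concern shocks on the whole line: Hopf bifurcation
\cite{SS,TZ} and long-time stability under localized perturbations \cite{BSZ}. Oscillating Dirichlet data for
elliptic systems are treated in \cite{GM}. Several ingredients of our proofs have precedents. Compactness arguments in
homogenization go back to \cite{AL}. The principle that only a localized part of the solution needs spectral
information appears in \cite{Ne} for exterior flows and in \cite{WY} for shocks. Our weights are of
Goodman's type \cite{Go}, and the interaction functional in Section \ref{sec:nonlinear} is an $L^2$ version of the
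transversal Glimm functional; compare \cite{BB}.

We do not treat physical (partial) or quasilinear viscosity, or self-sustained patterns in several
dimensions. For $d\ge2$ it also remains open whether (D2) can replace (D3) in Theorem \ref{limit}, as it can for steady layers with
constant multiplicities \cite{MZ1}.

\section{The cell problem}\label{sec:cell}

We use repeatedly that $\phi|_{z=0}=0$ implies $|\phi(z)|^2\le z\int_0^\infty|\phi_z|^2$. In particular, for every $\kappa>0$,
\begin{equation}\label{hardy}
\|e^{-\kappa z}\phi\|_{L^2(z>R)}\le Ce^{-\kappa R/2}\|\phi_z\|,\qquad R\ge0 .
\end{equation}

\subsection{Removing the phase}

For a self-sustained layer put $Z=\bar u_\theta$. Then $PZ=0$ and $Z|_{z=0}=0$. By periodicity and forward uniqueness,
$\|Z(\theta)\|\ne0$ for all $\theta$. Write $(v,w)=\int_0^\infty v\cdot w\,dz$ and define
\begin{equation}\label{psi}
\psi=\frac{\omega Z_\theta+A_1^TZ_z+B^TZ_{zz}+Z}{\|Z(\theta)\|^2},\qquad \cP v=Pv+(v,\psi)Z .
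\end{equation}
For all other layers put $\cP=P$.

\begin{lem}\label{phase}
If a self-sustained layer satisfies one of {\rm(D1), (D2$'$), (D3)} in the sense of Definition \ref{convention}, then
the same condition holds in its original form with $\cP$ in place of $P$.
\end{lem}

\begin{proof}
Let $w=e^{\lambda t}\phi(\omega t,z)$ solve $\cP w=0$, with $\re\lambda\ge0$. Integration by parts gives
$\frac d{dt}(w,Z)=-(w,Z)$. Since $(w,Z)$ is $e^{\lambda t}$ times a periodic function, it vanishes.

If $\lambda\notin i\omega\mathbb Z$, then $(w,\psi)=m'$, where $m$ is $e^{\lambda t}$ times a periodic function, and $P(w+mZ)=0$.
By (D1), $w=-mZ$, and then $(w,Z)=0$ gives $w=0$.

If $w\ne0$ is periodic, write $(w,\psi)=\nu+m'$ with $\nu$ constant and $m$ periodic. Then
$P(w+mZ)=-\nu Z$. Moreover $w+mZ\notin\CC Z$, because $(w,Z)=0$. Finally, $w$ and $w+mZ$ have the same limit.
\end{proof}

\subsection{Solvability}

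Fix an integer $s\ge0$ and a small $\kappa>0$. Put $\cY=H^s(\T;e^{-\kappa z}L^2(\R_+))$ and
$$
\cX=\{\phi=c+V:\ c\in\CC^n,\quad V,V_\theta,\nabla V,\nabla^2V\in\cY,\quad \phi|_{z=0}=0\}.
$$
Let $P^+$ be $P$ with $A$ replaced by $A^+$.

\begin{lem}\label{index}
$P^+:\cX\to\cY$ is onto, with kernel of dimension $n_-$. The operators $P,\cP:\cX\to\cY$ are Fredholm of index $n_-$.
\end{lem}

\begin{proof}
Expand $P^+\phi=G$ in Fourier series on $\T$. For a mode $(k_0,k')\ne0$, pair the equation with $S\phi$.
The real and imaginary parts give
$$
\|\nabla\phi\|^2\le C\|G\|\|\phi\|,\qquad |k_0|\|\phi\|^2\le C\big(\|G\|+\|\nabla\phi\|\big)\|\phi\| .
$$
Hence $(|k_0|+|k'|^2)\|\phi\|\le C\|G\|$, and the equation bounds $\phi_{zz}$. The adjoint has the same structure, with $S^{-1}$ in place of $S$.
So $P^+$ is an isomorphism on the nonzero modes when $\kappa=0$. By perturbation it is one for small $\kappa$.

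For the zero mode the equation is $BV'=A_d^+V+\int_z^\infty G$, with $c=-V(0)$.
If $A_d^+v=i\mu Bv$ with $\mu$ real and $v\ne0$, then pairing with $Sv$ gives $\mu=0$, contrary to (H2).
This remains true along the segment from $B$ to $I$. Thus $B^{-1}A_d^+$ is hyperbolic with $n_-$ stable eigenvalues, and the
decaying solutions $V$ form an affine space of dimension $n_-$.

Finally, $P-P^+$ and $\cP-P^+$ are compact, being of lower order with decaying coefficients.
\end{proof}

Write $\cP_{\lambda,\eta}=e^{-\lambda t-i\eta\cdot y}\,\cP\, e^{\lambda t+i\eta\cdot y}$, acting on periodic functions, and
$\nabla_\eta=(\nabla_y+i\eta,\partial_z)$. We always take $\re\lambda\ge0$, $|\operatorname{Im}\lambda|\le\omega/2$, and $\eta$ in the closed
Voronoi cell of the dual lattice. The only frequency left out of (D1) is then $(\lambda,\eta)=0$.

\begin{lem}\label{finite}
Take $s=0$. Suppose that $\cP_{\lambda,\eta}\phi\in\cY$, $\phi|_{z=0}=0$, $\nabla_\eta\phi\in L^2$, and $(\re\lambda)\phi\in L^2$.
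If $(\lambda,\eta)\ne0$, then $\phi\in L^2$. If $(\lambda,\eta)=0$, then $\phi\in\cX$. The same holds for $P$.
\end{lem}

\begin{proof}
By \eqref{hardy}, $G=P^+_{\lambda,\eta}\phi$ belongs to $\cY$. The claim is clear if $\re\lambda>0$ or $\eta\ne0$.
Otherwise the modes with $k'\ne0$ are controlled by $\nabla_y\phi$. Consider a mode $\phi_k$ with $k'=0$ and
$\mu=\operatorname{Im}\lambda+k_0\omega\ne0$. Pair its equation with $\rho^2S\phi_k$, where $\rho(z)$ is a cutoff with $|\rho|,|\rho'|\le1$.
The imaginary part gives
$$
|\mu|\|\rho\phi_k\|^2\le C\big(\|\phi_k'\|+\|G_k\|\big)\|\rho\phi_k\|+C\|\phi_k'\|^2 .
$$
The numbers $|\mu|$ are bounded below, so we may let $\rho\to1$ and sum over $k$. This proves the first claim.

At zero frequency, the nonzero modes therefore lie in $L^2$. By uniqueness they coincide with the decaying solution
of Lemma \ref{index}. The derivative of the zero mode is an $L^2$ solution of a hyperbolic ODE with source in $e^{-\kappa z}L^2$, so it also lies in that space.
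\end{proof}

\begin{prop}\label{cell}
Assume {\rm(D2$'$)}. Then $\phi\mapsto(\cP\phi,\Pi c(\phi))$ is an isomorphism from $\cX$ onto $\cY\times\ran\Pi$, for every $s$.
In particular $\cC=c(\ker\cP)$ is a graph over $\ran\Pi$. For boundary data near $g$, the end states of the layers near
$\bar u$ form a smooth manifold of dimension $n_-$. (In the self-sustained case the data are constant and the frequency is an unknown.)
\end{prop}

\begin{proof}
The map has index zero by Lemma \ref{index}. It is injective by (D2$'$) and Lemma \ref{phase}.
For $s>d/2$ the space $H^s(\T;H^1)$ is an algebra, so $u\mapsto\omega u_\theta+\dv f(u)-B\Delta u$ is smooth from $\bar u+\cX$ to $\cY$ (real parts).
The last assertion follows from the implicit function theorem and parabolic regularity. In the self-sustained case one uses instead the map
$$
(\phi,\nu)\mapsto\Big(P\phi+\nu Z,\ \Pi c(\phi),\ \int_\T(\phi,Z)\Big),
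$$
which likewise has index zero and is injective.
\end{proof}

\begin{lem}\label{compare}
{\rm(D3)} implies {\rm(D2)}, and {\rm(D2)} implies {\rm(D2$'$)}. If $d=1$, $B$ is scalar and $A_1^+$ has distinct eigenvalues, then
{\rm(D2$'$)} implies {\rm(D3)} for a suitable $S$.
\end{lem}

\begin{proof}
If $W_m\to c$ as in \eqref{ode}, then $W_m'\to0$ locally uniformly. Pairing \eqref{ode} with $SW_m$ gives
\begin{equation}\label{flux}
\tfrac12\langle SA_d^+W_m,W_m\rangle(0)-\re\langle SBW_m',W_m\rangle(0)\ge C^{-1}\|W_m'\|^2 .
\end{equation}
So $\langle SA_d^+c,c\rangle\ge0$ on $\cO$, which proves the first implication.

For small $\lambda>0$, solve $\lambda BM^2-A_d^+M-I=0$ for $M$ near $-(A_d^+)^{-1}$. The functions $e^{\lambda Mz}c$, with $c$ in the stable space of $M$,
solve \eqref{ode} with $\eta=0$. Letting $\lambda\to0$ shows that $\ker\Pi\subset\cO$. This proves the second implication.

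For the last, (D2$'$) gives $|c(\phi)|\le C|\Pi c(\phi)|$. Take $S$ diagonal in an eigenbasis of $A_1^+$ and large on the incoming modes.
\end{proof}

\begin{rem}
Conditions {\rm(D1)} and {\rm(D3)}, in their original form, hold whenever $\sup z|A-A^+|$ is below a constant depending only on $S$ and $B$, that is,
for layers that are weak or thin. This follows by pairing the equation with $S\phi$ and using $\|\phi/z\|\le2\|\phi_z\|$.
\end{rem}

\subsection{A compactness lemma}

Let $\{\bar u_p\}_{p\in K}$ be a smooth family of layers satisfying (D1), with $K$ compact. Define
$$
D_R(\phi)=\|\phi_z\|^2+\|\nabla_\eta\phi\|^2_{L^2(z<R)}+\re\lambda\,\|\phi\|^2_{L^2(z<R)} .
$$

\begin{lem}\label{compact}
Let $p_m\to p$, $(\lambda_m,\eta_m)\to(\lambda,\eta)$ and $R_m\to\infty$. Suppose that $\phi_m|_{z=0}=0$, $D_{R_m}(\phi_m)\le1$, and
$$
(\cP_{p_m})_{\lambda_m,\eta_m}\phi_m=\dv_{\eta_m}F_m+G_m\quad\text{on }z<R_m,
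$$
where $F_m$ and $G_m$ tend to zero in $L^2(z<R_m)$. Then, along a subsequence, $\|e^{-\kappa z}(\phi_m-\phi)\|\to0$ for every $\kappa>0$.
Either $\phi=0$, or $(\lambda,\eta)=0$ and $\phi\in\cX$ solves $\cP_p\phi=0$.
\end{lem}

\begin{proof}
On each bounded interval in $z$, the functions $\phi_m$ are bounded in $L^2_\theta H^1$ and $\partial_\theta\phi_m$ is bounded in $L^2_\theta H^{-1}$.
The Aubin--Lions lemma and \eqref{hardy} give the convergence. The limit solves the homogeneous equation on the whole half-line, and
it satisfies the hypotheses of Lemma \ref{finite} by lower semicontinuity. Now apply (D1) and Lemma \ref{phase}.
\end{proof}

\section{Linearized stability}

In this section $\cP=P$ for every layer.

\begin{proof}[Proof of Theorem \ref{linear}]
{\bf Sufficiency at a fixed frequency.} We claim that, for $\gamma=\re\lambda>0$ and $\phi\in L^2_\theta H^1_0$ with $P_{\lambda,\eta}\phi=\dv_\eta F+G$,
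\begin{equation}\label{fiber}
\|\nabla_\eta\phi\|^2+\gamma\|\phi\|^2\le C\big(\|F\|^2+\gamma^{-1}\|G\|^2\big).
\end{equation}
Pairing with $S\phi$ gives this inequality with the extra term $C\|e^{-\kappa_0z}\phi\|^2$ on the right. That settles the case of large $\gamma$.

If the claim fails, there is thus a sequence $\phi_m$, with $\gamma_m$ bounded, for which the left side equals $1$ and
$\|F_m\|^2+\gamma_m^{-1}\|G_m\|^2\to0$. The extra term stays bounded below. By Lemma \ref{compact}, we may assume that $(\lambda_m,\eta_m)\to0$ and that $\phi_m$ tends to a nonzero $\phi\in\cN$.

The mean $\phi_m^0$ of $\phi_m$ over $\T$ solves \eqref{ode} with a source. The source is the mean of
$$
\dv_{\eta_m}\big(F_m-(A-A^+)\phi_m\big)+G_m .
$$
Let $w_m\in H_0^1(L_m,\infty)$ solve the same equation on $z>L_m$; it exists by the Lax--Milgram lemma.
If $L_m\to\infty$, the energy estimate and \eqref{hardy} give $\|w_m'\|\to0$. The $\phi_m^0$ converge locally uniformly to the mean of $\phi$.
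Hence, if $L_m\to\infty$ slowly enough, the functions
$$
W_m(z)=(\phi_m^0-w_m)(L_m+z)
$$
solve \eqref{ode} and tend locally uniformly to $c(\phi)$. So $c(\phi)\in\cO$, contradicting (D2).

{\bf Sufficiency for the evolution.} By the Bloch transform in $(t,y)$ and Plancherel's theorem, \eqref{fiber} gives
\begin{equation}\label{weighted}
\|e^{-\gamma t}\nabla v\|^2+\gamma\|e^{-\gamma t}v\|^2\le C\big(\|e^{-\gamma t}F\|^2+\gamma^{-1}\|e^{-\gamma t}G\|^2\big)
\end{equation}
in space-time norms, whenever $Pv=\dv F+G$ and $e^{-\gamma t}v\in L^2(\R;H_0^1)$.

Let $v$ solve $Pv=\dv F$ with $v_0=0$, and extend it by zero to $t<0$. It is in this class for large $\gamma$.
If it is in the class for some $\gamma$, apply \eqref{weighted} to $e^{a\gamma\min(t,N)}v$. For a small fixed $a$ the resulting term $G$ is absorbed.
Letting $N\to\infty$ shows that $v$ is in the class for $(1-a)\gamma$. It is therefore in the class for every $\gamma>0$, and
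letting $\gamma\to0$ bounds $\int\|\nabla v\|^2$.

For general $v_0$, subtract the solution of $P^+v^+=0$ with data $v_0$. It satisfies $\int\|\nabla v^+\|^2\le C\|v_0\|^2$, and it contributes the
source $-\dv((A-A^+)v^+)$, which is controlled by \eqref{hardy}. The bound on $\sup\|v\|$ then follows from the energy identity and \eqref{hardy}.

{\bf Necessity.} Let $\phi\in L^2_\theta H_0^1$ solve $P_{\lambda,\eta}\phi=\dv_\eta F$, with $\re\lambda\ge0$. Apply \eqref{linest} on $[0,T]$ to
$\rho(y/N)e^{\lambda t+i\eta\cdot y}\phi$, where $\rho$ is a cutoff. For fixed $T$, the commutator terms have relative size $O(1/N)$ and are negligible
by Gronwall's inequality. Let $N\to\infty$, and then let $T\to\infty$ through multiples of the period. This gives
\begin{equation}\label{nec}
\|\nabla_\eta\phi\|\le C\|F\|,
\end{equation}
and (D1) follows.

Next let $\phi=c+V\in\cN$ with $c=\lim W_m\in\cO$. Put
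$$
\phi_m=W_m+V-(W_m(0)-c)e^{-z},
$$
which vanishes at $z=0$. By \eqref{flux}, $|W_m|\le C(1+z)^{1/2}$. It follows that $P_{\lambda_m,\eta_m}\phi_m\to0$ in $e^{-\kappa z}L^2$. This source is
therefore $\partial_zF_m$ with $\|F_m\|\to0$. Now \eqref{nec} gives $\nabla\phi=0$, so $\phi=0$. This is (D2).
\end{proof}

\section{Slowly varying layers}

Let $\{\bar u_p\}_{p\in K}$ be a compact smooth family satisfying (D1) and (D3), with symmetrizers $S_p$ continuous in $p$.

\subsection{An estimate on a slab}

The next lemma says that a localized quadratic form is dominated by an arbitrarily small part of the dissipation, provided it is nonpositive on the
finite-dimensional space $\ker\cP_p$.

\begin{lem}\label{slab}
Let $Q_p(z)$ be symmetric matrices, bounded by $Ce^{-\kappa_0z}$ and continuous in $p$ uniformly in $z$. Suppose that
$\int_{\T\times\R_+}\langle Q_p\phi,\phi\rangle\le0$ for all $\phi\in\ker\cP_p$. Given $\delta,\Gamma>0$, there are $R$ and $C_\delta$ with the following property.
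Let $p\in K$ and $0\le\gamma\le\Gamma$. Let $w\in L^2(\R;H_0^1)$ satisfy $(\cP_p+\gamma)w=\dv F+G$ on $z<R$. Then, with integrals over space-time,
$$
\int\langle Q_pw,w\rangle\le\delta\int|w_z|^2+\delta\int_{z<R}\big(|\nabla w|^2+\gamma|w|^2\big)+C_\delta\int_{z<R}\big(|F|^2+|G|^2\big).
$$
\end{lem}

\begin{proof}
By the Bloch transform it suffices to prove the inequality for periodic functions, uniformly in $(\lambda,\eta)$ with $\re\lambda=\gamma$.
Suppose that it fails with $R=C_\delta=m$ for every $m$, and normalize the counterexamples by $D_m(\phi_m)=1$. By \eqref{hardy} the left side is bounded, so
$F_m$ and $G_m$ tend to zero. By Lemma \ref{compact}, a subsequence has a limit $\phi\in\ker\cP_p$, possibly zero, with $\int\langle Q_p\phi,\phi\rangle\ge\delta$.
This is a contradiction.
\end{proof}

\subsection{The variable-coefficient estimate}

On a time interval $[0,T]$ consider
$$
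\cL v=v_t+\dv(av)-B\Delta v+\int_0^\infty k(t,z,z')v(t,z')\,dz',
$$
where $k=0$ if $d\ge2$. Fix $C_0$, and let $0\le\eps\le\sigma$. We assume the following.
\medskip

(A1) There are $a_j^\infty(t,x)$ and a symmetric $\Sigma(t,x)$, bounded by $C_0$, such that all $\Sigma a_j^\infty$ are symmetric,
$\Sigma\ge C_0^{-1}$, $\re(\Sigma B)\ge C_0^{-1}$, and
$$
|\nabla_{t,x}(\Sigma,a^\infty)|\le C_0\eps,\quad |a-a^\infty|\le C_0(e^{-\kappa_0z}+\eps),\quad |k|\le C_0e^{-\kappa_0(z+z')} .
$$

(A2) For each $(t_0,y_0)$ there are $p\in K$ and a time translate of $\bar u_p$ such that, when $|t-t_0|,|y-y_0|\le1/\sigma$, the following holds.
For $z\le1/\sigma$, the triple $(a,a^\infty,\Sigma)$ is within $\sigma$ of $(A_p,A_p^+,S_p)$. The kernel $k$ is within $\sigma e^{-\kappa_0(z+z')}$ of the kernel of $\cP_p-P_p$.
\medskip

\noindent Put
$$
X(T)^2=\sup_{t\le T}\|v\|^2+\int_0^T\|\nabla v\|^2dt .
$$

\begin{prop}\label{main}
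There are $\sigma_0,R,C>0$, and a smooth positive weight $\chi(z)$ that is constant for $z\ge R$, all independent of $T$ and $\eps$, with the following property.
If {\rm(A1)--(A2)} hold with $\sigma=\sigma_0$, and $\cL v=\dv F+G$, $v|_{z=0}=0$, then $X(T)^2\le Ce^{C\eps T}\mathcal I$, where
$$
\mathcal I=\|v(0)\|^2+\int_0^T\Big(\|F\|^2+\|G\|^2_{L^2(z<R)}+\Big|\int\chi\langle\Sigma v,G\rangle dx\Big|\Big)dt .
$$
\end{prop}

\begin{proof}
{\bf Step 1: weighted energy.} Let $\rho$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For large $L$ put
$$
\chi=\big(L^{-1}+\rho(z/L)\big)^2 .
$$
Then $\chi\ge L^{-2}$ and $\int\chi'=1+2/L$. Also $\chi e^{-\kappa_0z/4}\le CL^{-2}$, and
$$
\chi'^2/\chi+\chi'e^{-\kappa_0z}\le CL^{-2}\mathbf 1_{[L,2L]} .
$$
Let $w=e^{-\int_0^t\gamma}v$, with $\gamma(t)\ge0$ to be chosen. Let $F,G$ now denote the sources multiplied by the same factor.
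Pair the equation with $\chi\Sigma w$, integrate the term $\dv(a^\infty w)$ by parts, and apply Young's inequality to the other terms.
With $E=\frac12\int\chi\langle\Sigma w,w\rangle$ we obtain
\begin{equation}\label{energy}
E'+c_L\big(\|\nabla w\|^2+\gamma\|w\|^2\big)\le\int\langle Qw,w\rangle+C_L\|F\|^2+\Big|\int\chi\langle\Sigma w,G\rangle\Big|,
\end{equation}
provided that $\gamma\ge\gamma_0:=C_L\eps$. This lower bound absorbs all terms of order $\eps\|w\|^2$. Here
$$
Q=\tfrac12\chi'\,\Sigma a_d^\infty+C_1L^{-2}\big(\mathbf 1_{[L,2L]}+e^{-\kappa_0z}\big)I,
$$
and $C_1$ does not depend on $L$.

Let $Q_p$ be $Q$ with $\Sigma a_d^\infty$ replaced by $S_pA^+_{p,d}$. By Proposition \ref{cell}, each $\phi\in\ker\cP_p$ satisfies
$\|e^{\kappa z}(\phi-c(\phi))\|\le C|c(\phi)|$, uniformly in $p$. Therefore, with $c=c(\phi)$,
$$
\int\langle Q_p\phi,\phi\rangle=\tfrac12|\T|\langle S_pA^+_{p,d}c,c\rangle+O(L^{-1})|c|^2 .
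$$
By (D3) and compactness of $K$, we can fix $L$ so that this is nonpositive for all $p$. From now on constants may depend on $L$.

{\bf Step 2: choice of $\gamma$.} Fix $\Gamma\ge1$ with $Q\le c_L\Gamma/8$. We may assume that $\gamma_0\le1$. Given a small $\delta$, take $R\ge2L$ and $C_\delta$ from Lemma \ref{slab}, and let $N\ge R^2$.
Choose $\gamma(t)\in[\gamma_0,\Gamma]$ with $|\gamma'|\le N^{-2}$, equal to $\Gamma$ for $t\ge T-N$ and to $\gamma_0$ for $t\le T-N-\Gamma N^2$. Then
\begin{equation}\label{gam}
0\le\int_0^T\gamma\le\gamma_0T+C_N .
\end{equation}

{\bf Step 3: localization.} Take a partition $\sum\beta_i(t,y)^2=1$ of $\R^d$. The supports have diameter at most $N$ and overlap bounded in terms of $d$, and
the first and second derivatives of $\beta_i$ are $O(1/N)$. We estimate the integral of $\sum\beta_i^2\langle Qw,w\rangle$ over $0<t<T$.

The supports meeting $\{t\le0\}$ lie in $\{t\le N\}$. By \eqref{energy} and Gronwall's inequality they contribute at most $C_N\mathcal I$.
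The supports meeting $\{t\ge T\}$ lie where $\gamma=\Gamma$. They contribute at most $\frac{c_L}8\int\gamma\|w\|^2$.

On each remaining support, choose $p$ by (A2), and let $\gamma_i$ be a value taken there by $\gamma$. On $z<R$,
$$
(\cP_p+\gamma_i)(\beta_iw)=\dv(\beta_iF+F_i)+\beta_iG-\nabla\beta_i\cdot F+G_i .
$$
The errors $F_i,G_i$ come from the commutator with $\beta_i$, from freezing the coefficients, and from $\gamma_i-\gamma=O(1/N)$. By Poincar\'e's inequality on $(0,R)$ and \eqref{hardy},
$$
\int_{z<R}\big(|F_i|^2+|G_i|^2\big)\le C_R(N^{-1}+\sigma)^2\int_{\operatorname{supp}\beta_i\times\R_+}|\nabla w|^2 .
$$
Since $N\ge R^2$, the dissipation of $\beta_iw$ that appears in Lemma \ref{slab} is at most
$C\int_{\operatorname{supp}\beta_i\times\R_+}(|\nabla w|^2+\gamma|w|^2)$, with $C$ independent of $\delta$, $R$ and $N$. Finally, $Q-Q_p$ is $O(\sigma)$ and supported in $z\le2L$.
Applying Lemma \ref{slab} and summing, we find that these supports contribute at most
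$$
\big(C\delta+C_\delta C_R(N^{-1}+\sigma)^2+C\sigma\big)\int_0^T\big(\|\nabla w\|^2+\gamma\|w\|^2\big)dt+C\,C_\delta\mathcal I .
$$

Choose $\delta$ small, then $N$ large, and then $\sigma_0\le1/N$ small, so that the first factor is at most $c_L/8$. Integrating \eqref{energy} gives
$E(T)+\int_0^T\|\nabla w\|^2\le C\mathcal I$. We return to $v$ by \eqref{gam}. The same argument applies on every interval $[0,T']$ with $T'\le T$, which bounds the supremum.
\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}

Problem \eqref{eq} is locally solvable for perturbations in $L^2\cap L^\infty$, and the solution continues as long as it remains bounded. Put $M(T)=\sup_{t\le T}\|v\|_{L^\infty}$.
Suppose that
$$
v_t-B\Delta v=\dv H+G,\qquad v|_{z=0}=0,\qquad |H|\le C|v|,\qquad \|G\|_{L^\infty}\le C\|v\|_{L^\infty}+g_0 .
$$
The Dirichlet kernel of $\partial_t-B\Delta$ is obtained by reflection and has Gaussian bounds. So Duhamel's formula over a time step $h\le1$ gives
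$$
\|v(t)\|_{L^\infty}\le Ch^{-d/4}\|v(t-h)\|+Ch^{1/2}(M+g_0).
$$
For $t\le h$ the first term is replaced by $C\|v(0)\|_{L^\infty}$. Fixing $h$ small, we get
\begin{equation}\label{sup}
M\le C\big(\|v(0)\|_{L^\infty}+X+g_0\big).
\end{equation}
We also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_0^T\!\!\int|v|^{2+4/d}\le CX^{2+4/d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{nonlinear}]
We show that, as long as $X+M$ is sufficiently small,
\begin{equation}\label{claim}
X^2\le CE_0^2+C(X+M)^3 .
\end{equation}
Together with \eqref{sup} and continuous induction, this gives global existence and $X+M\le CE_0$. Duhamel's formula shows that $v$ is uniformly continuous for $t\ge1$. Then \eqref{GN} implies $\|v(t)\|_{L^\infty}\to0$.

{\bf Case $d\ge2$.} Here $v=u-\bar u$ solves $Pv=\dv O(|v|^2)$. By \eqref{GN}, $\iint|v|^4\le CM^{2-4/d}X^{2+4/d}$. So \eqref{claim} follows from Theorem \ref{linear}.

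{\bf Case $d=1$.} For a self-sustained layer, define $\theta$ by
$$
\theta'=\omega+(v,\psi(\theta)),\qquad \theta(0)=0,\qquad v=u-\bar u(\theta,\cdot).
$$
Otherwise let $\theta=\omega t$. By \eqref{hardy}, $\int|\theta'-\omega|^2\le CX^2$. Let $\cL$ be $\cP$ with its coefficients evaluated at the phase $\theta(t)$.
Since $|\theta'-\omega|\le CM$, it satisfies (A1)--(A2) with $\eps=0$ and $\Sigma=S$ when $M$ is small. We have
\begin{equation}\label{pert}
\cL v=\partial_zF-\partial_zq(v),\qquad q(v)=f(u_++v)-f(u_+)-A_1^+v,
\end{equation}
where $|F|\le Ce^{-\kappa_0z}|v|^2$ and $|F_z|\le Ce^{-\kappa_0z}|v|(|v|+|v_z|)$.

Use coordinates in which $A_1^+=\operatorname{diag}(\alpha_1<\dots<\alpha_n)$. Then $S$ is diagonal as well. Put $\cT=\sum_{i<j}|v_iv_j|$. We claim that
\begin{equation}\label{null}
v_k\,\partial_zq_k(v)=\partial_z\Phi_k(v)+O(\cT|v_z|),\qquad |\Phi_k|\le C|v_k||v|^2 .
\end{equation}
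Indeed, write $q_k(v)=\sum_jq_k(v_j\mathbf e_j)+\tilde q_k(v)$, where $\tilde q_k=O(\cT)$. The term $j=k$ contributes an exact derivative. Each term $j\ne k$ contributes
$O(|v_kv_j||v_z|)$. Finally, $v_k\partial_z\tilde q_k=\partial_z(v_k\tilde q_k)-\tilde q_k\partial_zv_k$.

By \eqref{pert}, \eqref{null} and \eqref{hardy}, the densities $e_k=v_k^2/2$ satisfy
$$
\partial_te_k+\partial_z(\alpha_ke_k+m_k)=r_k,\qquad m_k=\Phi_k-v_k(Bv_z)_k,
$$
with $\|r_k\|_{L^1}\le C(\|v_z\|^2+\|\cT\|\|v_z\|)$. For $i<j$, it follows that
\begin{multline*}
\frac d{dt}\iint_{z<z'}e_j(z)e_i(z')\,dz\,dz'+(\alpha_j-\alpha_i)\int e_ie_j\\
\le\int\big(|m_j|e_i+|m_i|e_j\big)+\|v\|^2\big(\|r_i\|_{L^1}+\|r_j\|_{L^1}\big).
\end{multline*}
The first integrand on the right is at most $C\cT(|v|^3+|v||v_z|)$. Put $Y^2=\int_0^T\|\cT\|^2dt$. Integrating in time and using \eqref{GN}, we get
$Y^2\le CX^4+CY(X^3+MX)$. Hence
$$
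Y\le C(X+M)X .
$$

Now apply Proposition \ref{main} with $G=-\partial_zq(v)$. The terms $\|F\|^2$ and $\|G\|^2_{L^2(z<R)}$ contribute $O(M^2X^2)$.
By \eqref{null}, and since $\chi'$ has compact support,
$$
\int_0^T\Big|\int\chi\langle Sv,G\rangle\Big|dt\le CMX^2+CYX .
$$
This proves \eqref{claim}.
\end{proof}

\section{The small-viscosity limit}

We work in the variables $(t,x)$, for $0\le t\le T/\eps$, and put $\mathcal E(u)=u_t+\dv f(u)-B\Delta u$. In each case we construct an approximate solution $u^a$ and apply
Proposition \ref{main} to $v=u-u^a$. We take $a=df(u^a)$, $a^\infty=df(U)$, and the symmetrizer $\Sigma(\eps t,\eps x)$. The factor $e^{C\eps t}$ is bounded on our time interval.

\begin{proof}[Proof of Theorem \ref{limit}]
{\bf (i) Approximate solution.} Let $J=d+1$. We seek
$$
u^a=u^{\rm out}+\sum_{j=0}^J\eps^jV_j(p,\omega t,y,z),\qquad u^{\rm out}=\sum_{j=0}^J\eps^jU_j(\tau,\xi),
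$$
with $U_0=U$, $V_0=V$, and each $V_j$ periodic and exponentially decaying with all derivatives.
Expand $\mathcal E(u^{\rm out})$ in $\eps$ at fixed $(\tau,\xi)$. Expand $\mathcal E(u^a)-\mathcal E(u^{\rm out})$ at fixed $(p,\theta,y,z)$, using Taylor's formula for $U_i(p,\eps z)$.
The leading terms vanish by hypothesis. For $j\ge1$ we must solve
\begin{gather}
\partial_\tau U_j+\dv\big(df(U)U_j\big)=H_j,\label{outer}\\
P_p\big(U_j(p,0)+V_j\big)=G_j,\qquad \big(U_j(p,0)+V_j\big)\big|_{z=0}=0 .\label{inner}
\end{gather}
The sources $H_j$ and $G_j$ depend only on terms of lower index, and $G_j$ decays exponentially.

By Proposition \ref{cell}, with $\kappa$ decreased at each step, \eqref{inner} has a particular solution $\phi_j^*\in\cX$, smooth in all variables including $p$.
So \eqref{inner} is solvable exactly when
\begin{equation}\label{bc}
U_j(p,0)-c(\phi_j^*)\in\cC_p .
\end{equation}
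The spaces $\cC_p$ depend smoothly on $p$ and have dimension $n_-$. By (D3), the form $\Sigma\,df_d(U)$ is negative definite on them. Thus \eqref{outer}, \eqref{bc} is a linear symmetric hyperbolic problem with a
noncharacteristic, maximal strictly dissipative boundary condition.

Such a problem has a smooth solution, with finite speed of propagation, for smooth data vanishing in the past \cite{RM,BS}.
We apply this after multiplying $H_j$ and $\phi_j^*$ by a cutoff that vanishes near $\tau=-1$ and equals $1$ for $\tau\ge0$. Then $U_j$ has bounded support. We determine $V_j$ by adding the appropriate
element of $\ker P_p$ to the truncated $\phi_j^*$.

For $t\ge0$, the function $u^a$ takes the prescribed boundary values, and $G=-\mathcal E(u^a)$ is $O(\eps^{J+1})$. It vanishes for $|y|\ge C/\eps$ and decays exponentially for $z\ge C/\eps$. Hence
$$
\|G\|_{L^2_{t,x}}\le C\eps^{(d+3)/2},\qquad \|G\|_{L^1_tL^2_x}\le C\eps^{(d+2)/2}.
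$$

{\bf Error estimate.} Take $u(0)=u^a(0)$. Then $\cL v=G+\dv O(|v|^2)$ with $k=0$, and (A1)--(A2) hold for small $\eps$. As long as $X+M\le\eps$, Proposition \ref{main} gives
$$
X^2\le C\big(\eps^{d+3}+\eps^{(d+2)/2}X+\eps^{-1}M^2X^2\big).
$$
With \eqref{sup}, this gives $X+M\le C\eps^{(d+2)/2}$. For small $\eps$ the estimate therefore continues up to $t=T/\eps$, and (i) follows.

{\bf (ii)} No correctors are needed. Put $u^a=U(\eps t,\eps z)+V(\eps t,\theta(t),z)$, where
$$
\theta'=\omega(\eps t)+\big(v,\psi_{\eps t}(\theta)\big),\qquad\theta(0)=0,\qquad v=u-u^a,
$$
and $\psi_\tau$ is given by \eqref{psi} for the layer $\bar u_\tau$. Using the equations for $U$ and $\bar u_\tau$, we find
$$
\mathcal E(u^a)=(v,\psi)Z+G_1+G_2,
$$
where
$$
G_1=\eps V_\tau+\partial_z\big[f(U+V)-f(U)-f(\bar u_\tau)+f(U(\tau,0))\big],\qquad G_2=-\eps^2BU_{\xi\xi}.
$$
Thus $|G_1|\le C\eps(1+z)e^{-\kappa_0z}$, and $\|G_2\|\le C\eps^{3/2}$. We have $\cL v=-G_1-G_2+\partial_zO(|v|^2)$, with $k=Z\otimes\psi$ and $v(0)=0$.

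As long as $X+M\le\eps^{1/3}$, we have $|\theta'-\omega(\eps t)|\le C\eps^{1/3}$, so (A1)--(A2) hold for small $\eps$. By \eqref{hardy}, the pairing of $v$ with $G_1$ is at most $C\eps\|v_z\|$. Also
$$
\iint|v|^4\le C\int\|v\|^3\|v_z\|\,dt\le C\eps^{-1/2}X^4 .
$$
Proposition \ref{main} now gives
$$
X^2\le C\big(\eps+\eps^{1/2}X+\eps^{-1/2}X^4\big).
$$
The last term is at most $C\eps^{1/6}X^2$. With \eqref{sup}, we obtain $X+M\le C\eps^{1/2}$ up to $t=T/\eps$. Finally, $\int|\theta'-\omega|^2dt\le CX^2\le C\eps$, which is the stated bound on the phase.
\end{proof}

\begin{rem}
Conditions {\rm(A1)--(A2)} and {\rm(D3)} allow small perturbations. If the family in {\rm(R)} and its symmetrizers stay close enough to those of a single layer,
it therefore suffices to verify {\rm(D1)} and {\rm(D3)} for that layer.
\end{rem}

\section{A self-sustained layer}

\begin{proof}[Proof of Theorem \ref{example}]
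For $u=(s,w,r)\in\R\times\CC\times\R$, with boundary value $g=(1,0,0)$, consider
\begin{equation}\label{ex}
\begin{aligned}
s_t-2s_z&=s_{zz},\\
w_t+\big(a(s)w+b(s)|w|^2w+\vartheta w^*\big)_z&=w_{zz},\\
r_t+\big(r+|w|^2\big)_z&=r_{zz}.
\end{aligned}
\end{equation}
Here $w^*$ is the complex conjugate, $\mu$ and $\vartheta$ are small real parameters, and
$$
a(s)=-2\,\frac{1-ms}{1+ms},\qquad m=\frac{1+\beta}{1-\beta},\qquad\beta=\sqrt{1+\mu+i},\quad\re\beta>0 .
$$
Since $m$ is not real, $a$ is smooth. The function $b$ is chosen below. At any state $(0,0,r)$ the characteristic speeds are
$-2$, $-2\pm\vartheta$ and $1$. The function $(\bar s,0,0)$, with $\bar s=e^{-2z}$, is a steady layer.

{\bf Hopf bifurcation.} Set $s=\bar s$, and consider the equation for $w$ in $e^{-z}L^2$. It is a semilinear equation with a sectorial linear part.
First let $\vartheta=0$. The essential spectrum is then $(-\infty,-1]$. With $h=e^z+me^{-z}$ we have $a(\bar s)=-2h'/h$, and the substitution $w=(W/h)_z$ gives
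$$
W_t=W_{zz}-W-h\,b(\bar s)|w|^2w,\qquad W_z(0)=-\beta W(0),
$$
with $W\in L^2$. The only remaining spectrum is therefore the simple eigenvalue $\beta^2-1=\mu+i$, with $W=e^{-\beta z}$, together with its conjugate in the real form of the equation.

Put $w_1=(e^{-\beta z}/h)_z$. There are no quadratic terms, so the cubic coefficient of the normal form at $\mu=0$ is
$$
\ell=-2\beta\int_0^\infty he^{-\beta z}\,b(\bar s)\,|w_1|^2w_1\,dz .
$$
Choose $b\in C_c^\infty(0,1)$ by $b(\bar s(z))=\rho(z)(\beta he^{-\beta z}w_1)^*$ at $\mu=0$, where $\rho\ge0$ is a nonzero bump function on $(0,\infty)$. Then $\ell<0$.

The transversal crossing, the sign of $\re\ell$, and the stability of the rest of the spectrum all persist for small $\vartheta>0$. Fix such a $\vartheta$, and
take $\mu$ slightly above the critical value. The steady layer then has a pair of unstable eigenvalues. By the Hopf bifurcation theorem \cite{He}, there is
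a nonconstant periodic solution $\bar w$ in $e^{-z}H^1_0$. Its Floquet multiplier $1$ is algebraically simple, and the rest of its Floquet spectrum lies in the open unit disk.

By Lemma \ref{index} with $n_-=0$, the third equation has a periodic solution $\bar r$ that tends to a constant $r_+$. Let $H(z)$ be the time average of $|\bar w|^2$.
The time average $r_0$ of $\bar r$ solves $r_0'=r_0-r_++H$ with $r_0(0)=0$. Hence
$$
r_+=\int_0^\infty e^{-z}H(z)\,dz>0 .
$$
By parabolic regularity, $\bar u=(\bar s,\bar w,\bar r)$ is a self-sustained layer with end state $(0,0,r_+)$.

{\bf Stability conditions.} Take a solution of the linearized equations of the kind considered in (D1). Or take a periodic $\phi$ with $P\phi=\nu\bar u_\theta$, $\phi_z\in L^2$ and $\Pi c(\phi)=0$.
In both cases the $s$ and $w$ components lie in $L^2$. The $s$ component solves a homogeneous constant-coefficient Dirichlet problem, so it vanishes by the energy identity.

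The real and imaginary parts of the $w$ component solve
$$
\big(\partial_t-(2\pm\vartheta)\partial_z-\partial_z^2\big)w_\pm\in e^{-z}L^2 .
$$
After conjugation by $e^z$ these operators are coercive, so there are solutions in $e^{-z}L^2$. By uniqueness in $L^2$, the $w$ component lies in that space.

In the first case the $w$ component belongs to a multiplier different from $1$ and of modulus at least $1$, so it vanishes. In the second case, simplicity of the multiplier $1$ gives $\nu=0$,
and the $w$ component is a multiple of $\bar w_\theta$. Subtracting that multiple of $\bar u_\theta$, we may assume that it vanishes. The $r$ component is then zero, by the energy identity in the first case and by
Lemma \ref{index} in the second. This proves (D1) and (D2$'$), and Lemma \ref{compare} gives (D3).

{\bf Steady layers.} Consider a steady layer with boundary value $g$ and end state $(0,0,r)$. Its $w$ component solves
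$$
w'=a(s)w+b(s)|w|^2w+\vartheta w^*,\qquad w(0)=0,
$$
so it vanishes identically. The third component is then a bounded solution of $r_{zz}=r_z$ that vanishes at $z=0$, so it is zero. Thus $r=0\ne r_+$.
\end{proof}

\begin{thebibliography}{GMWZ}
\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, {\it Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).
\bibitem[BSZ]{BSZ} M. Beck, B. Sandstede and K. Zumbrun, {\it Nonlinear stability of time-periodic viscous shocks}, Arch. Ration. Mech. Anal. 196 (2010).
\bibitem[BS]{BS} S. Benzoni-Gavage and D. Serre, {\it Multidimensional hyperbolic partial differential equations}, Oxford University Press, 2007.
\bibitem[BB]{BB} S. Bianchini and A. Bressan, {\it Vanishing viscosity solutions of nonlinear hyperbolic systems}, Ann. of Math. 161 (2005).
\bibitem[GM]{GM} D. G\'erard-Varet and N. Masmoudi, {\it Homogenization and boundary layers}, Acta Math. 209 (2012).
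\bibitem[GS]{GS} M. Gisclon and D. Serre, {\it \'Etude des conditions aux limites pour un syst\`eme strictement hyperbolique via l'approximation parabolique}, C. R. Acad. Sci. Paris 319 (1994).
\bibitem[Go]{Go} J. Goodman, {\it Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Ration. Mech. Anal. 95 (1986).
\bibitem[GG]{GG} E. Grenier and O. Gu\`es, {\it Boundary layers for viscous perturbations of noncharacteristic quasilinear hyperbolic problems}, J. Differential Equations 143 (1998).
\bibitem[GR]{GR} E. Grenier and F. Rousset, {\it Stability of one-dimensional boundary layers by using Green's functions}, Comm. Pure Appl. Math. 54 (2001).
\bibitem[GMWZ]{GMWZ} O. Gu\`es, G. M\'etivier, M. Williams and K. Zumbrun, {\it Existence and stability of noncharacteristic boundary layers for the compressible Navier--Stokes and viscous MHD equations}, arXiv:0805.3333.
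\bibitem[He]{He} D. Henry, {\it Geometric theory of semilinear parabolic equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem[MZ1]{MZ1} G. M\'etivier and K. Zumbrun, {\it Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems}, Mem. Amer. Math. Soc. 175 (2005).
\bibitem[MZ2]{MZ2} G. M\'etivier and K. Zumbrun, {\it Symmetrizers and continuity of stable subspaces for parabolic-hyperbolic boundary value problems}, Discrete Contin. Dyn. Syst. 11 (2004).
\bibitem[Ne]{Ne} J. Neustupa, {\it Stability of a steady viscous incompressible flow past an obstacle}, J. Math. Fluid Mech. 11 (2009).
\bibitem[NZ1]{NZ1} T. Nguyen and K. Zumbrun, {\it Long-time stability of large-amplitude noncharacteristic boundary layers for hyperbolic--parabolic systems}, arXiv:0804.1345.
\bibitem[NZ2]{NZ2} T. Nguyen and K. Zumbrun, {\it Long-time stability of multi-dimensional noncharacteristic viscous boundary layers}, arXiv:0807.4946.
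\bibitem[RM]{RM} J. Rauch and F. Massey, {\it Differentiability of solutions to hyperbolic initial-boundary value problems}, Trans. Amer. Math. Soc. 189 (1974).
\bibitem[SS]{SS} B. Sandstede and A. Scheel, {\it Hopf bifurcation from viscous shock waves}, SIAM J. Math. Anal. 39 (2008).
\bibitem[SZ]{SZ} D. Serre and K. Zumbrun, {\it Boundary layer stability in real vanishing viscosity limit}, Comm. Math. Phys. 221 (2001).
\bibitem[TZ]{TZ} B. Texier and K. Zumbrun, {\it Galloping instability of viscous shock waves}, Phys. D 237 (2008).
\bibitem[WY]{WY} X. Wu and Q. Yuan, {\it Orbital stability and an explicit asymptotic shift formula for isentropic Navier--Stokes shocks of arbitrary strength under large perturbations}, arXiv:2612.40865.
\bibitem[YZ]{YZ} S. Yarahmadian and K. Zumbrun, {\it Pointwise Green function bounds and long-time stability of large-amplitude noncharacteristic boundary layers}, SIAM J. Math. Anal. 40 (2009).
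\end{thebibliography}

\end{document}
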